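\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\i}{{\mathrm{i}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\p}{\mathbf{p}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Hyperelliptic Periods and Spectral Methods]{Hyperelliptic Periods and
Spectral Methods: Large Genus and Arbitrary Degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a spectral method for the periods of a Riemann surface whose cost
does not depend on the position of the branch points. For a hyperelliptic
surface of genus $g$ with arbitrary complex branch points, it yields the
Riemann matrix and the other constants in the solutions to the
Kadomtsev-Petviashvili and Korteweg-de Vries equations with absolute error
$\epsilon$ in $O(g^{2}\log^{3}(g/\epsilon))$ arithmetic operations. This is
optimal up to the logarithms. The only matrix to be factorized comes from a
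least squares problem with condition number $O(g\log(g/\epsilon))$. All
constants are absolute, so that any number of branch points may collide at
any rates. Spectral convergence, uniform in the genus and in the branch
points, is also proved for all coverings of the sphere with a given number of
sheets.
\end{abstract}

\maketitle

\section{Introduction}

Before a theta-functional solution to an integrable equation can be
evaluated, the periods of the underlying Riemann surface have to be found,
see \cite{algebro}. The usual procedure is to integrate an algebraic basis of
holomorphic differentials along a system of cycles and to invert the matrix
of $a$-periods \cite{DvH}. It becomes difficult in two situations of physical
interest: when branch points almost coincide, and when the genus is large.

Frauendiener and Klein \cite{FK} treated real hyperelliptic surfaces with
Chebyshev expansions and applied their code to the Kadomtsev-Petviashvili
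(KP) and Korteweg-de Vries (KdV) equations. Their tests show machine
precision even when branch points collide in pairs. They name two limitations
for the periods. Collisions of more than two points require more polynomials
or new substitutions, and the matrix of $a$-periods becomes ill conditioned,
so that only six digits remain in an example of genus 20. Both limitations
are still present in their extension to complex branch points \cite{FK2}.

Molin and Neurohr \cite{MN} gave a rigorous quadrature algorithm for
superelliptic curves. Their bound on the number of binary operations is
essentially quadratic in the number of digits and, for hyperelliptic curves,
quartic in the genus. The number of nodes grows when a branch point
approaches a path of integration. Bilman, Nabelek and Trogdon \cite{BNT}
compute KdV solutions of large genus, but leave the error analysis open.
There are also methods which need no algebraic differentials. Discrete period
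matrices converge like a power of the mesh size \cite{BS,BB}. Closest to our
approach is the work of Nahon and Oudet \cite{NO}, who match polynomials on
hyperbolic polygons by least squares and prove spectral convergence. The
constants in these convergence theorems depend on the surface. We know of no
earlier error bound which is uniform in the genus and in the branch points.

In this article we remove both limitations of \cite{FK}. A surface with $n$
branch points is covered by $O(n)$ discs and annuli, one annulus being enough
for a degenerating neck of any length. The normalized Abelian integrals are
expanded on these domains in Laurent polynomials of degree $N$, and the
$b$-periods are unknowns in the matching conditions. For any covering of the
sphere with $d$ sheets and any basis of the homology, the relative error of
the Riemann matrix is at most $C\sqrt{N}\,2^{-N/d}$, where $C$ depends only
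on $d$ (Theorem~\ref{thm:general}). For hyperelliptic surfaces we construct a
cut-system in which the absolute error is at most $Cg\sqrt{N}\,2^{-N/2}$ and
the condition number at most $CgN$. Accuracy $\epsilon$ then costs
$O(g^{2}\log^{3}(g/\epsilon))$ operations (Theorem~\ref{thm:main}). Here an
arithmetic operation, a comparison or the evaluation of an elementary
function counts as one operation. The results are theoretical, and no
numerical experiments are reported.

Several ingredients are known from other contexts. The description of a
degeneration by a long annulus is classical \cite{Fay}, and clusters of
branch points and their parity are used over local fields in \cite{DDMM}.
Local solutions are matched on hyperbolic surfaces in \cite{SU,NO} and glued
with a partition of unity in \cite{BM}. Energy identities underlie the
estimates in \cite{BS,BB}, and a spanning tree of the branch points is used
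in \cite{MN}. The linear system is solved by nested dissection
\cite{LRT,GT}.

Section~\ref{sec:periods} contains the facts on periods which we need. In
section~\ref{sec:spectral} we describe the method for general coverings and
prove its convergence. Section~\ref{sec:hyper} treats conditioning, absolute
errors and cost in the hyperelliptic case. The scope of the results is
discussed in section~\ref{sec:concl}.

\section{Riemann surfaces and their periods}
\label{sec:periods}

Let $\Sigma$ be a compact connected Riemann surface of genus $g\ge1$, given
as a $d$-sheeted covering of the $K$-sphere. Let $S\subset\mathbb{C}$ be the
set of its $n$ finite branch points. \emph{Throughout, $C$ and the constants
implied by $O(\cdot)$ or by the word `bounded' depend only on $d$.} The
Euclidean norm of a vector is written $|\cdot|$.

By a cut-system we mean piecewise smooth cycles $a_{j},b_{j}$,
$j=1,\ldots,g$, with intersection numbers $a_{j}\circ a_{l}=0$ and
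$a_{j}\circ b_{l}=\delta_{jl}$. It is convenient not to require
$b_{j}\circ b_{l}=0$. The $a_{j}$ and the cycles
$\hat b_{j}=b_{j}-\sum_{l>j}(b_{j}\circ b_{l})a_{l}$ form a canonical basis
of the homology. The normalized holomorphic differentials $\omega_{l}$ and
the Riemann matrix $\B$ are defined by
\[
 \int_{a_{j}}\omega_{l}=2\pi\i\,\delta_{jl},\qquad
 \B_{jl}=\int_{\hat b_{j}}\omega_{l}.
\]
The matrix $\B$ is symmetric, and $H=-\operatorname{Re}\B$ is positive
definite.

Our main example is the hyperelliptic surface
\begin{equation}
 \mu^{2}=\prod_{e\in S}(K-e),\qquad n=2g+2\ \text{ or }\ n=2g+1.
 \label{curve}
\end{equation}
Let $P_{\infty}$ be a point over $\infty$, and put $k=K$ for even $n$ and
$k=\i\sqrt{K}$ for odd $n$. For $i=1,2,3$ let $d\Omega_{i}$ be the
differential with vanishing $a$-periods whose only pole is at $P_{\infty}$,
with $\Omega_{i}=k^{i}+O(1)$ there. The vectors of $b$-periods are
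$\mathbf{U},\mathbf{V},\mathbf{W}$, and $c$ is defined by
$\Omega_{1}=k+\mathrm{const}-c/k+\ldots$ These are the quantities which enter
the KP solutions
\[
 u=2\partial_{x}^{2}\ln\Theta(\mathbf{U}x+\mathbf{V}y+\mathbf{W}t
 +\mathbf{D}\,|\,\B)+2c,
\]
and for odd $n$ the KdV solutions \cite{algebro,FK}. They are not invariant
under rescaling of $K$. When speaking of their absolute errors we therefore
assume that $0\in S$ and $\operatorname{diam}S=1$, which is achieved by an
affine change of $K$.

For a smooth complex 1-form $\eta$ put
$\|\eta\|^{2}=\int_{\Sigma}\eta\wedge*\bar\eta$. This norm is conformally
invariant, and a subscript will indicate integration over a subset. Let
$\eta'$ and $\eta''$ be the parts of type $(1,0)$ and $(0,1)$. Riemann's
bilinear relation for closed forms reads
\[
 \int_{\Sigma}\alpha\wedge\eta=\sum_{j=1}^{g}\Bigl(\int_{a_{j}}\alpha
 \int_{\hat b_{j}}\eta-\int_{\hat b_{j}}\alpha\int_{a_{j}}\eta\Bigr).
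\]
For $\omega=\sum p_{l}\omega_{l}$ with $\p\in\mathbb{C}^{g}$ it gives
\begin{equation}
 \|\omega\|^{2}=4\pi|H^{1/2}\p|^{2}.
 \label{normomega}
\end{equation}
Now let $\eta$ be closed, with vanishing $a$-periods and with the vector of
$b$-periods $\beta$. Then
$\|\eta'\|^{2}-\|\eta''\|^{2}=\i\int\eta\wedge\bar\eta=0$. Moreover
$2\pi|\sum p_{j}\beta_{j}|=|\int\omega\wedge\eta''|\le\|\omega\|\|\eta''\|$
for all $\p$. Thus
\begin{equation}
 \|\eta\|=\sqrt{2}\,\|\eta''\|,\qquad
 |H^{-1/2}\beta|\le\pi^{-1/2}\|\eta''\|.
 \label{key}
\end{equation}
The constants in (\ref{key}) are the same for all surfaces and cut-systems.
This is the reason for the uniformity of the estimates below.

\subsection{Conditioning of the standard basis}

The ill conditioning observed in \cite{FK} occurs for every choice of real
branch points, as it does for real Vandermonde matrices \cite{Beck}. Up to a
factor in each row, the matrix of $a$-periods used there is
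$A_{jl}=\int_{I_{j}}K^{l}dK/|\mu|$, $l=0,\ldots,g-1$, with real intervals
$I_{j}$. Put $\ell=\lfloor(g-1)/4\rfloor$. For real $K$ we have
\[
 |K^{\ell}(1-K^{2})^{\ell}|\le\bigl(2/\sqrt{27}\bigr)^{\ell}(1+K^{4\ell}).
\]
The coefficient vector of this polynomial has norm at least
$2^{\ell}/\sqrt{\ell+1}$, and its image under $A$ has norm at most
$2(2/\sqrt{27})^{\ell}\|A\|$. Hence
\begin{equation}
 \operatorname{cond}A\ge\frac{27^{\ell/2}}{2\sqrt{\ell+1}},
 \label{badcond}
\end{equation}
however the rows are scaled. Our method never forms this matrix.

\section{Spectral approximation of Abelian integrals}
\label{sec:spectral}

\subsection{Choice of the domains}
\label{sec:domains}

We first cover the sphere by $O(n)$ round domains. Put
$\rho(K)=\operatorname{dist}(K,S)$. For a nonempty set $T\subset S$ let
$\delta_{T}=\operatorname{diam}T$ and
$\Delta_{T}=\operatorname{dist}(T,S\setminus T)$, with $\Delta_{S}=\infty$.
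We call $T$ a \emph{cluster} if $\Delta_{T}\ge2^{10}\delta_{T}$. Single
points and $S$ itself are clusters. Two clusters are nested or disjoint,
since otherwise
$\delta_{T'}\ge\Delta_{T}>\delta_{T}\ge\Delta_{T'}>\delta_{T'}$. There are
thus fewer than $2n$ of them. Each appears as a component when the edges of a
minimal spanning tree of $S$ are inserted in order of length, so that all are
found in $O(n^{2})$ operations.

We choose $e_{T}\in T$ and define the \emph{necks}
\[
 D_{T}(s)=\{K:\ s\delta_{T}<|K-e_{T}|<\Delta_{T}/s\},\qquad s\ge2.
\]
The point $e_{T}$ is added if $T=\{e_{T}\}$, and $\infty$ is added if $T=S$.
The $D_{T}(2)$ are pairwise disjoint. This is clear for disjoint clusters,
and for $T'\subsetneq T$ it follows from $\Delta_{T'}\le\delta_{T}$. On
$D_{T}(2)$ we have
\begin{equation}
 \tfrac12|K-e_{T}|\le\rho(K)\le|K-e_{T}|.
 \label{rho}
\end{equation}

Let $\mathcal{K}$ be the complement of the union of all $D_{T}(16)$. Take
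$K\in\mathcal{K}$, put $r=\rho(K)$, and let $e\in S$ be nearest to $K$. There
is an $e'\in S$ with $r/64\le|e-e'|\le64r$. Otherwise the points of $S$
within $r/64$ of $e$ would form a cluster $T$ with $\delta_{T}<r/32$ and
$\Delta_{T}>63r$, and $K$ would lie in $D_{T}(16)$.

As in \cite{Gon}, order $S$ so that each $e_{m}$ is a point farthest from
$\{e_{1},\ldots,e_{m-1}\}$, and call this distance $r_{m}$. The $r_{m}$,
$m\ge2$, are nonincreasing. Put $\lambda=|e-e'|$, and consider the initial
part of the list which ends with the last $r_{m}\ge\lambda/3$. Every point of
$S$ is at distance less than $\lambda/3$ from this part. In particular $e$
and $e'$ are that close to two distinct members of it. The later of the two,
$e_{m}$, has $\lambda/3\le r_{m}\le5\lambda/3$. Therefore every
$K\in\mathcal{K}$ satisfies
\begin{equation}
 |K-e_{m}|\le200\,r_{m},\qquad\rho(K)\ge r_{m}/107
 \label{count}
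\end{equation}
for some $m\ge2$.

On each of the $n-1$ discs in (\ref{count}) we place a square grid whose mesh
size is a small fixed multiple of $r_{m}$. This gives $O(n)$ points, one of
which lies within $\rho(K)/200$ of any given $K\in\mathcal{K}$. Such a point
is outside all $D_{T}(17)$, and we discard the grid points inside these sets.
We run through the remaining ones and accept a point unless it lies within
$\rho(K_{0})/64$ of an already accepted point $K_{0}$. To the accepted points
we attach the discs
\[
 D_{K_{0}}(s)=\{K:\ |K-K_{0}|<\rho(K_{0})/(2s)\}.
\]
By the triangle inequality the $D_{K_{0}}(16)$ cover $\mathcal{K}$.

The sets $D=D(4)$ of both kinds are our \emph{domains}. There are $O(n)$ of
them, they are found in $O(n^{2})$ operations, and the smaller sets $D(16)$
cover the sphere. Since $\rho(K_{0})\le|K_{0}-e_{T}|$, no disc $D_{K_{0}}(2)$
meets $D_{T}(24)$, which we call the \emph{deep part} of the neck. By
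(\ref{rho}) the rest of $D_{T}(2)$ consists of at most two rings, on each of
which $\rho$ is comparable to the diameter of the ring. As the accepted
points are separated by a fixed multiple of $\rho$, a comparison of areas
shows that \emph{each $D(2)$ meets a bounded number of the others}.

A \emph{patch} $X$ is a component of the preimage in $\Sigma$ of a domain
$D$, and $X(s)$ is the corresponding component over $D(s)$. The covering
$X(2)\to D(2)$ is cyclic of some degree $\nu\le d$. As a coordinate we use
$w=K-K_{0}$ for the discs, $w=(K-e_{T})^{1/\nu}$ for $T\ne S$, and
$w=(K-e_{S})^{-1/\nu}$ for $T=S$. Then $X$ is a disc $|w|<r_{+}$ or an
annulus $r_{-}<|w|<r_{+}$. The basis functions are
\[
 \phi_{m}=(w/r_{+})^{m}\quad(m\ge0),\qquad
 \phi_{m}=(w/r_{-})^{m}\quad(m<0,\text{ for annuli only}).
\]
With $q=2^{-1/d}$ they satisfy
\begin{equation}
 |\phi_{m}|\le q^{|m|}\text{ on }X(8),\qquad
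 |\phi_{m}|\le1\text{ on }X,\qquad
 |\phi_{m}|\le2^{|m|}\text{ on }X(2).
 \label{phi}
\end{equation}

For the proofs we need radial cut-off functions $0\le\psi_{X}\le1$, equal to
1 on $X(16)$ and supported in $X(8)$, with $|d\psi_{X}|\le C|dK|/\rho$. The
functions $\chi_{X}=\psi_{X}/\sum_{Y}\psi_{Y}$ form a partition of unity.
They obey the same bound and are constant on the deep parts. In the metric
$|dK|/\rho$, the set $D(2)$ without its deep part has bounded area, and it
meets any segment or circle in a set of bounded length. Hence
\begin{equation}
 \|d\chi_{X}\|\le C,\qquad\int_{\gamma}|d\chi_{X}|\le C
 \label{chi}
\end{equation}
for every lift $\gamma$ of a segment or a circular arc.

\subsection{Collocation equations}

We want to approximate the integral of $\omega=\sum p_{l}\omega_{l}$ for a
given $\p$. With an unknown vector $\beta\in\mathbb{C}^{g}$, we assign to a
path $\gamma$ the number
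\[
 \Pi(\gamma)=\sum_{j=1}^{g}\bigl(2\pi\i\,p_{j}\,(\gamma\circ b_{j})
 +\beta_{j}\,(a_{j}\circ\gamma)\bigr).
\]
Then $\Pi(a_{j})=2\pi\i\,p_{j}$ and
$\Pi(\hat b_{j})=\beta_{j}+2\pi\i(L\p)_{j}$, where $L_{jl}=b_{j}\circ b_{l}$
for $l<j$ and $L_{jl}=0$ otherwise. Thus $\Pi$ gives the periods of $\omega$
when $\beta$ equals
\begin{equation}
 \beta^{*}=(\B-2\pi\i L)\p.
 \label{betastar}
\end{equation}

For an annulus $X$ let $2\pi\i\kappa_{X}$ be the value of $\Pi$ on a
positively oriented circle $|w|=\mathrm{const}$. For a disc put
$\kappa_{X}=0$. We fix a base point $P_{X}\in X$ off the cycles and make the
ansatz
\begin{equation}
 F_{X}(P)=f_{X}(P)+\kappa_{X}\int_{\gamma}\frac{dw}{w}-\Pi(\gamma),\qquad
 f_{X}=\sum_{|m|\le N}\xi_{X,m}\phi_{m},
 \label{ansatz}
\end{equation}
where $\gamma$ runs from $P_{X}$ to $P$ in $X(2)$. By the choice of
$\kappa_{X}$ this does not depend on $\gamma$. The function $F_{X}$ has
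constant jumps across the cycles, and off the cycles its differential is
$\alpha_{X}=df_{X}+\kappa_{X}dw/w$. The jumps are the same for all patches.
Therefore $F_{X}-F_{Y}$ extends holomorphically to $X(2)\cap Y(2)$, and on a
cycle it can be evaluated from either side.

For each ordered pair of distinct overlapping patches, the set
$\partial X\cap\overline{Y}$ consists of a bounded number of arcs, possibly
whole circles or points. We parametrize each arc as $P(t)$, $t\in[-1,1]$,
with $\arg w$ an affine function of $t$, and impose at the Chebyshev points
\begin{equation}
 (F_{X}-F_{Y})(P(t_{i}))=0,\qquad t_{i}=\cos(\pi i/M),\quad i=0,\ldots,M.
 \label{colloc}
\end{equation}
Here $M=C_{0}N$, with an integer $C_{0}$ depending only on $d$ which is fixed
below. We add the equation $\xi_{X_{0},0}=0$ for one patch $X_{0}$. The
result is a linear system
\begin{equation}
 \M v=y,\qquad v=(\xi,\beta),
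 \label{system}
\end{equation}
with $O(nN)$ equations and unknowns. The matrix $\M$ does not depend on $\p$,
and $y$ is linear in $\p$. Let $\tilde v=(\tilde\xi,\tilde\beta)$ be the
least squares solution. The approximate Riemann matrix is defined by
$\tilde\beta=(\tilde\B-2\pi\i L)\p$.

\subsection{Stability}
\label{sec:stability}

Let $\p=0$, and let $v$ be arbitrary. We put
\[
 J_{X}=\max_{Y}\sup_{X\cap Y}|F_{X}-F_{Y}|,\qquad
 \sigma_{X}^{2}=|\kappa_{X}|^{2}+\sum_{m\ne0}|\xi_{X,m}|^{2},
\]
and $J^{2}=\sum J_{X}^{2}$, $\sigma^{2}=\sum\sigma_{X}^{2}$. We will show
that
\begin{equation}
 J+\sigma+|H^{-1/2}\beta|\le C|\M v|.
 \label{stab}
\end{equation}

We begin by gluing the local functions to $G=\sum\chi_{X}F_{X}$. On
$\overline{X}$ the difference
\[
 h_{X}=G-F_{X}=\sum_{Y}\chi_{Y}(F_{Y}-F_{X})
\]
is smooth, and $|h_{X}|\le J_{X}$. The forms $\alpha_{X}+dh_{X}$ agree with
$dG$ off the cycles, and so define a smooth closed form $\alpha$ on $\Sigma$.
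By (\ref{ansatz}), $\int_{\gamma}\alpha$ is the increment of $G$ along
$\gamma$ plus $\Pi(\gamma)$. Thus $\alpha$ has vanishing $a$-periods and the
$b$-periods $\beta$. On $X$ we have
$\alpha''=\sum_{Y}(F_{Y}-F_{X})\bar\partial\chi_{Y}$, so that
$\|\alpha''\|\le CJ$ by (\ref{chi}). Now (\ref{key}) gives
\begin{equation}
 \|\alpha\|+|H^{-1/2}\beta|\le CJ.
 \label{step1}
\end{equation}

Next we estimate the coefficients. The ring $Z=\{qr_{+}<|w|<r_{+}\}$ lies in
$X$ and has a fixed shape. The integral of $\alpha$ over each concentric
circle in $Z$ is $2\pi\i\kappa_{X}$, and averaging over the radius gives
$|\kappa_{X}|\le C\|\alpha\|_{X}$. The differential of $f_{X}+h_{X}$ is
$\alpha-\kappa_{X}dw/w$, which therefore has norm at most $C\|\alpha\|_{X}$
on $Z$. By the Poincar\'e and trace inequalities on $Z$, the same bound holds
for the $\ell^{2}$-norm of the nonconstant Fourier coefficients of
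$f_{X}+h_{X}$ on $|w|=r_{+}$. For $m>0$ the Fourier coefficients of $f_{X}$
on this circle are the $\xi_{X,m}$. For $m<0$ we argue in the same way at the
inner circle. Hence $\sigma_{X}\le C(\|\alpha\|_{X}+J_{X})$. Since the
overlap of the patches is bounded, (\ref{step1}) implies
\begin{equation}
 \sigma\le CJ.
 \label{step2}
\end{equation}

It remains to pass to the collocation points. By the maximum principle,
$J_{X}$ is attained on one of the arcs in (\ref{colloc}). Consider
$\zeta(t)=(F_{X}-F_{Y})(P(t))$ on such an arc. Its projection $K(t)$ turns
through an angle of at most $2\pi d$ on a circle of radius at most
$2\rho(K(t))$. There is thus a $\theta>1$, depending only on $d$, with the
following property. If $t$ lies in the ellipse with foci $\pm1$ and sum of
semi-axes $\theta$, and $t_{0}$ is the nearest point of $[-1,1]$, then
$|K(t)-K(t_{0})|\le\rho(K(t_{0}))/100$. In this ellipse $P(t)$ stays in
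$X(2)\cap Y(2)$, and $|K'(t)|\le C\rho$. On $X(2)$ we have
$|d\phi_{m}|\le C|m|2^{|m|}|dK|/\rho$, and on necks also
$|dw/w|\le|dK|/\rho$. Consequently $\zeta$ is holomorphic in the ellipse,
with
\[
 |\zeta(t)-\zeta(0)|\le C\,3^{N}(\sigma_{X}+\sigma_{Y}).
\]

A holomorphic function bounded by 1 in this ellipse differs on $[-1,1]$ from
its interpolation polynomial in the $t_{i}$ by at most
$4\theta^{-M}/(\theta-1)$, see \cite[Theorem 8.2]{Tre}. If
$\sum_{m=0}^{M}z_{m}T_{m}$ is the interpolation polynomial of $\zeta$, the
discrete orthogonality of the Chebyshev polynomials gives
$\sum|z_{m}|^{2}\le\frac{2}{M}\sum|\zeta(t_{i})|^{2}$. Therefore
\[
 \max_{[-1,1]}|\zeta|\le2\Bigl(\sum_{i}|\zeta(t_{i})|^{2}\Bigr)^{1/2}
 +C\theta^{-M}3^{N}(\sigma_{X}+\sigma_{Y}).
\]
Summing the squares over all arcs and using (\ref{step2}), we obtain
\[
 J\le C|\M v|+C\theta^{-M}3^{N}J,
\]
with constants independent of $M$ and $N$. We fix $C_{0}$ so large that
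$C\theta^{-C_{0}N}3^{N}\le1/2$ for all $N\ge1$. Then $J\le C|\M v|$, and
(\ref{stab}) follows from (\ref{step1}) and (\ref{step2}).

If $\M v=0$, then $\beta=0$ and all $f_{X}$ equal the same constant, which is
$\xi_{X_{0},0}=0$. Thus the least squares solution is unique.

\subsection{Convergence of the Riemann matrix}

Let $\p$ again be arbitrary, and take $\beta=\beta^{*}$. The expression
$F(P)=\int_{\gamma}\omega-\Pi(\gamma)$, where $\gamma$ runs from a fixed
point to $P$, does not depend on the path. On $X(2)$ it has the form
(\ref{ansatz}) with an infinite series, whose coefficients we call
$\xi^{*}_{X,m}$. We add a constant to $F$ so that $\xi^{*}_{X_{0},0}=0$, and
we put
\[
 E_{X}=\Bigl\|\omega-\kappa_{X}\frac{dw}{w}\Bigr\|_{X(2)},\qquad
 E^{2}=\sum_{X}E_{X}^{2}.
\]
The forms $d\phi_{m}$, $m\ne0$, together with $dw/w$ in the case of an
annulus, are orthogonal on $X(2)$. Moreover
\[
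 \|d\phi_{m}\|^{2}_{X(2)}\ge2\pi|m|(2^{2|m|/\nu}-1)\ge q^{-2|m|}/C.
\]
It follows that
\begin{equation}
 |\xi^{*}_{X,m}|\le Cq^{|m|}E_{X}\quad(m\ne0),\qquad
 E_{X}\le\|\omega\|_{X(2)}.
 \label{decay}
\end{equation}

Let $v^{*}$ consist of $\beta^{*}$ and the $\xi^{*}_{X,m}$ with $|m|\le N$.
The full series satisfy (\ref{colloc}) exactly, and each patch occurs in
$O(N)$ equations. Hence $|y-\M v^{*}|\le C\sqrt{N}q^{N}E$ by (\ref{phi}) and
(\ref{decay}). Since $\M(\tilde v-v^{*})$ is the orthogonal projection of
$y-\M v^{*}$ onto the range of $\M$, we get
\begin{equation}
 |\M(\tilde v-v^{*})|\le C\sqrt{N}\,q^{N}E.
 \label{residual}
\end{equation}
By (\ref{decay}) and (\ref{normomega}), $E\le C\|\omega\|\le C|H^{1/2}\p|$.
We apply (\ref{stab}) to $\tilde v-v^{*}$, whose $\beta$-component is
$(\tilde\B-\B)\p$. This proves the following result.

\begin{theorem}
\label{thm:general}
For every $d$-sheeted covering of the sphere of genus $g\ge1$ with $n$ finite
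branch points, every cut-system and every $N\ge1$, the system
\eqref{system} has $O(nN)$ equations and unknowns, and in the operator norm
\[
 \bigl\|H^{-1/2}(\tilde\B-\B)H^{-1/2}\bigr\|\le C\sqrt{N}\,2^{-N/d},
 \qquad H=-\operatorname{Re}\B.
\]
The constants depend only on $d$.
\end{theorem}

\section{Hyperelliptic surfaces}
\label{sec:hyper}

From now on $\Sigma$ is the surface (\ref{curve}), with $e_{S}=0$ and
$\delta_{S}=1$. Since $d=2$, all constants are absolute. The entries of $\M$
can be large only through the logarithm in (\ref{ansatz}), and only if
$\kappa_{X}$ depends on $\beta$. We now choose cycles for which this does not
happen and for which $\M$ is sparse.

\subsection{Construction of the cut-system}

For each cluster $T\ne S$ let $O_{T}$ be the circle
$|K-e_{T}|=\Delta_{T}/3$. It surrounds $D_{T}$ and lies in $D_{T}(2)$. A
cluster $T$ with more than one point is the disjoint union of its maximal
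proper subclusters $T_{i}$. The closed discs bounded by the $O_{T_{i}}$ are
disjoint and lie in $|K-e_{T}|\le4\delta_{T}/3$.

We take a Euclidean minimal spanning tree of the points $e_{T_{i}}$. As is
well known, its edges do not cross and its degrees are at most 6. An edge
$[e,e']$ meets only the discs around its own ends. Indeed, suppose that it
contains a point $z$ of the disc around a third vertex $e''$. Then $z$ is
closer to $e''$ than to $e$ or $e'$. So $|e''-e|$ and $|e''-e'|$ are both
smaller than $|e-e'|$, which contradicts minimality.

We draw the circles $O_{T_{i}}$ and the parts of the edges outside them. From
a rightmost point of the union of these circles we draw a segment to $O_{T}$,
in a direction with positive real part. If $T$ is a single point, the segment
starts at that point. Among seven fixed directions there is one for which the
segment does not end where an edge meets $O_{T}$ from outside, and we take
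such a direction. For $T=S$ the segment is continued to $\infty$ if $n$ is
odd, and is omitted if $n$ is even. Finally we delete from each circle one of
the open arcs between consecutive points of attachment.

By induction over the clusters, the result is a tree $\Gamma$ embedded in the
sphere. It consists of $O(n)$ segments and arcs, its degrees are at most 3,
and its leaves are the $2g+2$ branch points. It is found in $O(n^{2})$
operations. A closed neck $\overline{D_{T}}$ meets only the one segment which
leaves the cluster $T$.

Each of the remaining closed domains, a disc of radius $r=\rho(K_{0})/8$,
also meets a bounded number of pieces of $\Gamma$. It meets a bounded number
of circles $O_{T}$, because $O_{T}\subset D_{T}(2)$. Hence it meets a bounded
number of the regions into which these circles divide the plane, and each
region contains the segments of only one cluster. Suppose that two edges of
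the same spanning tree meet the disc at $z_{1},z_{2}$, and that their
directions $u_{1},u_{2}$ enclose an angle of at most $\pi/3$. Their ends are
$z_{i}+s_{i}u_{i}$ and $z_{i}-s_{i}'u_{i}$, with $|u_{i}|=1$ and
$s_{i},s_{i}'>2r$. The distance between the two forward ends is at most
$2r+\max(s_{1},s_{2})$, which is less than the length of the longer edge. The
same holds for the backward ends. One of these two connections could replace
the longer edge, in contradiction to minimality. Thus at most two edges of
each spanning tree meet the disc.

We call an edge of $\Gamma$ odd if it has an odd number of leaves on each
side. One odd edge ends at each leaf, and none or two at any other vertex.
The odd edges therefore form $g+1$ disjoint arcs which join the branch points
in pairs. These are our cuts, numbered $0,\ldots,g$, and $\Sigma$ consists of
two copies of the sphere glued along them. Let $P_{j}$ be a finite end of the
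$j$th cut.

For $j\ge1$ let $a_{j}$ be the preimage of the $j$th cut. Let $b_{j}$ be the
preimage of an arc from $P_{0}$ to $P_{j}$ which follows the contour of
$\Gamma$, arbitrarily closely but without touching $\Gamma$. Its intersection
number with a path can then be read off from the crossings of the path with
$\Gamma$. The $a_{j}$ are disjoint, and $b_{l}$ meets $a_{j}$ only if $l=j$,
in a single crossing at $P_{j}$. With suitable orientations we thus have a
cut-system. It has three properties.

\begin{enumerate}
\item[(a)] \emph{Either $X$ meets no $a$-cycle, or $\kappa_{X}=0$ for all
$\p$ and $\beta$.} Only annuli have to be considered. If $|T|$ is even, the
segment through the neck is not part of a cut. If $|T|$ is odd, the preimage
of a concentric circle in the neck is connected and bounds the preimage of
its interior, so that all its intersection numbers vanish. In particular
$\kappa_{X}$ never depends on $\beta$.

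\item[(b)] \emph{Each $\overline{X}$ meets a bounded number of pieces of all
$a$-cycles together, and a bounded number of pieces of any one $b_{l}$.} In
(\ref{ansatz}) we take for $\gamma$ a radial segment followed by at most one
turn on a circle $|w|=\mathrm{const}$. Then $\sum_{j}|a_{j}\circ\gamma|$ and
each $|\gamma\circ b_{l}|$ are bounded for $P\in\overline{X}$.

\item[(c)] \emph{Every finite point which does not lie over $\Gamma$ can be
joined to $P_{0}$ by a path $\gamma$ which meets no $a$-cycle and satisfies
$\int_{\gamma}|d\chi_{X}|\le C$ for all $X$.} We move along a segment towards
$\Gamma$, stop just before reaching it, and follow its contour to $P_{0}$.
The bound follows from (\ref{chi}), because each domain meets a bounded
number of pieces of $\Gamma$.
\end{enumerate}

\subsection{The condition number}

We return to the situation of section~\ref{sec:stability}, with $\p=0$ and
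arbitrary $v$. By (a), all $\kappa_{X}$ vanish. Put
$f^{\circ}_{X}=f_{X}-\xi_{X,0}$. On the support of $\chi_{X}$ we have
$|f^{\circ}_{X}|\le C\sigma_{X}$ by (\ref{phi}). Since $\sum d\chi_{X}=0$,
we find off the $a$-cycles
\[
 dG=d\Bigl(\sum_{X}\chi_{X}f^{\circ}_{X}\Bigr)
 -\sum_{X}(f^{\circ}_{X}+h_{X})\,d\chi_{X}.
\]
Integration along the path in (c), together with (\ref{stab}), gives
\[
 |G(P)-G(P_{0})|\le C\sum_{X}(\sigma_{X}+J_{X})\le C\sqrt{n}\,|\M v|.
\]
The jump of $G$ across $a_{j}$ is $\pm\beta_{j}$, so the $\beta_{j}$ obey a
bound of the same form. Evaluating $G=F_{X}+h_{X}$ at a point of $X(8)$ and
using (b), we obtain this bound also for $\xi_{X,0}-G(P_{0})$. Finally
$|\xi_{X_{0},0}|\le|\M v|$. Together with (\ref{stab}) this shows that
\begin{equation}
 \max_{j}|\beta_{j}|+\max_{X,m}|\xi_{X,m}|\le C\sqrt{n}\,|\M v|.
 \label{sup}
\end{equation}

Let $n_{j}$ be the number of patches whose closure meets $a_{j}$. By (b),
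$\sum n_{j}\le Cn$. We use $\sqrt{n_{j}}\beta_{j}$ as the unknown in place of
$\beta_{j}$, which means that $v$ is measured in the norm
$|v|_{*}^{2}=|\xi|^{2}+\sum n_{j}|\beta_{j}|^{2}$. We apply (\ref{stab}) to
the $\xi_{X,m}$ with $m\ne0$ and (\ref{sup}) to the other unknowns, and find
$|v|_{*}\le Cn|\M v|$. Conversely, on $\overline{X}$ we have
\[
 |F_{X}|^{2}\le CN\sum_{m}|\xi_{X,m}|^{2}
 +C\sum_{j:\,a_{j}\cap\overline{X}\ne\emptyset}|\beta_{j}|^{2},
\]
and $X$ occurs in $O(N)$ equations. Hence $|\M v|\le CN|v|_{*}$. With this
scaling,
\begin{equation}
 \operatorname{cond}\M\le CgN,
 \label{cond}
\end{equation}
in contrast to the exponential growth in (\ref{badcond}).

\subsection{Periods and Abel map}

The norm of $\omega_{l}$ can diverge when the surface degenerates. To obtain
absolute errors, we show that the divergence is carried entirely by the
logarithmic terms in (\ref{ansatz}), which are represented exactly.

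Let $\p$ be the $l$th unit vector. By (a) and (b), the $\kappa_{X}$ are
bounded integers. The functions
\[
 F^{0}_{X}=\i\kappa_{X}\int_{\gamma}d\arg w-2\pi\i\,(\gamma\circ b_{l})
\]
do not depend on $\gamma$ and are bounded on $X$. They have the same jump
across $b_{l}$, so that
\[
 \alpha_{0}=d\Bigl(\sum_{X}\chi_{X}F^{0}_{X}\Bigr)
 +\sum_{X}\kappa_{X}\psi_{X}\,d\ln|w|
\]
extends to a smooth form on $\Sigma$. It is closed because the $\psi_{X}$ are
radial. The first term has the $a$-periods of $\omega_{l}$, and by (a) the
second vanishes on the $a$-cycles.

Everywhere $|\alpha_{0}|\le C|dK|/\rho$, and on the deep parts
$\alpha_{0}=\kappa_{X}dw/w$. Hence
$\|\alpha_{0}-\kappa_{X}dw/w\|_{X(2)}\le C$ for every patch, and
$\|\alpha_{0}''\|\le C\sqrt{n}$. Applying (\ref{key}) to
$\omega_{l}-\alpha_{0}$, we get $\|\omega_{l}-\alpha_{0}\|\le C\sqrt{n}$.
Since $E_{X}\le\|\omega_{l}-\alpha_{0}\|_{X(2)}+C$, it follows that
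$E\le C\sqrt{n}$. By (\ref{residual}) and (\ref{sup}), every component of
$\tilde v-v^{*}$ has modulus at most
\begin{equation}
 Cg\sqrt{N}\,2^{-N/2}.
 \label{abs}
\end{equation}
By (\ref{betastar}) we have $\beta^{*}_{j}=\B_{jl}$ for $j\le l$. The other
entries of $\B$ follow by symmetry, so that $L$ need not be computed.

Let $F^{(l)}$ be the exact function $F$ belonging to $\omega_{l}$. Since
$\beta_{j}^{*}\equiv\B_{jl}$ modulo $2\pi\i$ for all $j$, the vector with the
components $F^{(l)}(P)-F^{(l)}(Q)$ represents the Abel map from $Q$ to $P$
modulo the period lattice. Every point lies in some $X(16)$. There
(\ref{ansatz}) approximates $F^{(l)}$ with an error of the form (\ref{abs}),
because of (\ref{phi}), (\ref{decay}) and (b). Finding $X$ and evaluating the
$g$ sums takes $O(gN)$ operations.

For $d\Omega_{i}$ we take $\p=0$ and add $k^{i}$ to (\ref{ansatz}) on the
patch $X_{\infty}$ containing $P_{\infty}$. This changes only the right-hand
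side $y$. Estimate (\ref{residual}) holds as before, now with
$E_{X_{\infty}}=\|d\Omega_{i}-d(k^{i})\|_{X_{\infty}(2)}$ and with
$E_{X}=\|d\Omega_{i}\|_{X(2)}$ for the other patches. The form
$d\Omega_{i}-d(\chi_{X_{\infty}}k^{i})$ is smooth and closed, and its
$a$-periods vanish. Its $(0,1)$-part has bounded norm, since
$d\chi_{X_{\infty}}$ is supported in $8\le|K|\le24$. Thus (\ref{key}) gives
$E\le C$, and (\ref{abs}) holds again. The vectors $\beta^{*}$ for $i=1,2,3$
are $\mathbf{U},\mathbf{V},\mathbf{W}$, and $c$ is a fixed multiple of
$\xi^{*}_{X_{\infty},1}$ for $i=1$.

\subsection{Solution of the linear system}

We solve the normal equations $\M^{*}\M v=\M^{*}y$ for the $g+3$ right-hand
sides with a single Cholesky factorization. By (b), each row of $\M$ has
$O(N)$ nonzero entries, and each entry of $\M$ or $y$ costs $O(1)$
operations. Forming $\M^{*}\M$ thus takes $O(nN^{3})$ operations, and forming
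each $\M^{*}y$ takes $O(nN^{2})$.

Consider the graph whose vertices are the domains, two being adjacent if
their closures meet. It is connected and has bounded degree. Each vertex
carries a block of $O(N)$ coefficients, and different blocks are coupled in
$\M^{*}\M$ only if they are adjacent. Let $Z_{j}$ consist of the domains
whose closure meets the $j$th cut, together with their neighbours. The sets
$Z_{j}$ are connected, and each vertex lies in a bounded number of them. The
unknown $\beta_{j}$ is coupled only to blocks in $Z_{j}$ and to those
$\beta_{l}$ for which $Z_{l}$ meets $Z_{j}$.

By \cite{LT}, a planar graph with $m$ vertices and nonnegative vertex weights
can be split, by removing $O(\sqrt{m})$ vertices, into parts of at most $2/3$
of the total weight. Such a separator is found in $O(m)$ steps. We can draw
each edge $DD'$ of our graph inside $D(2)\cup D'(2)$ with a bounded number of
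segments and arcs in general position. It is then crossed a bounded number of
times. We treat the crossings as vertices of weight zero, and replace a
crossing in the separator by the ends of its two edges. In this way every
subgraph with $m$ vertices has a separator of size $O(\sqrt{m})$ which leaves
components with at most $2m/3$ vertices.

We apply this recursively to the components. We obtain a tree of depth
$O(\log n)$, whose nodes $\tau$ carry connected vertex sets $V_{\tau}$ and
separators $Q_{\tau}\subset V_{\tau}$ with
$|Q_{\tau}|\le C|V_{\tau}|^{1/2}$. To $\tau$ we assign the blocks in
$Q_{\tau}$. We assign $\beta_{j}$ to the highest node whose separator meets
$Z_{j}$. Since $Z_{j}$ is connected, this node $\tau$ is unique and
$Z_{j}\subset V_{\tau}$. Each node receives $O(N|Q_{\tau}|)$ unknowns, and
these are eliminated from the leaves upwards.

Let $\partial V_{\tau}$ be the set of neighbours of $V_{\tau}$ outside
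$V_{\tau}$. The unknowns of $\tau$ and its descendants are coupled to no
others except the blocks in $\partial V_{\tau}$ and those $\beta_{j}$ for
which $Z_{j}$ meets $V_{\tau}$ without being contained in it. Such a $Z_{j}$
meets $\partial V_{\tau}$. Hence a column of the Cholesky factor belonging to
$\tau$ has $O(N(|Q_{\tau}|+|\partial V_{\tau}|))$ nonzero entries. This is
$O(N\sqrt{n})$, because $\partial V_{\tau}$ lies in the separators of the
ancestors of $\tau$.

A vertex of $Q_{\tau'}$ belongs to $\partial V_{\tau}$ only if $\tau$ is a
descendant of $\tau'$ and $V_{\tau}$ contains one of its neighbours. These
nodes lie on a bounded number of descending chains, along which $|V_{\tau}|$
decreases geometrically. The sum of their $|Q_{\tau}|$ is thus at most
$C|V_{\tau'}|^{1/2}$, and
\[
 \sum_{\tau}|Q_{\tau}|\bigl(|Q_{\tau}|+|\partial V_{\tau}|\bigr)
 \le C\sum_{\tau'}|V_{\tau'}|=O(n\log n).
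\]
The Cholesky factor therefore has $O(N^{2}n\log n)$ nonzero entries, which is
also the cost for each right-hand side. The factorization takes
$O(N^{3}n^{3/2}\log n)$ operations. This completes the proof of our main
result.

\begin{theorem}
\label{thm:main}
Let $S$ consist of $n=2g+1$ or $n=2g+2$ distinct complex numbers, $g\ge1$,
normalized by $0\in S$ and $\operatorname{diam}S=1$, and let $N\ge1$. With
\[
 O\bigl((g^{2}N^{2}+g^{3/2}N^{3})\log n\bigr)
\]
operations the method yields a canonical homology basis of the surface
\eqref{curve}, and all entries of $\B,\mathbf{U},\mathbf{V},\mathbf{W}$ and
$c$ with absolute error at most $Cg\sqrt{N}\,2^{-N/2}$. The Abel map between
any two points is obtained with the same error bound in $O(gN)$ further
operations. The matrix of the least squares problem has condition number at
most $CgN$. All constants are absolute.

In particular, for $0<\epsilon\le1/2$ the error is at most $\epsilon$ with
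$N=O(\log(g/\epsilon))$, at a cost of $O(g^{2}\log^{3}(g/\epsilon))$
operations.
\end{theorem}

The number of operations is optimal up to the logarithms, since $g(g+1)/2$
entries of $\B$ have to be written down.

Let $\Lambda$ be the ratio of the largest to the smallest distance between
points of $S$. The entries of $\M$ are bounded, and those of $y$ are
$O(1+\log\Lambda)$. By (\ref{cond}) and the standard error analysis of the
normal equations \cite[Chapter 20]{Hig}, the linear algebra can be carried
out with $O(\log(g/\epsilon)+\log\log(3\Lambda))$ digits. The second term
reflects that $\B$ itself can have entries of the order of $\log\Lambda$.

\subsection{Theta-functions}

The cut-system also keeps the eigenvalues of $H$ away from zero. Let
$\omega=\sum p_{l}\omega_{l}$. By (a), on a patch met by $a_{j}$ we have
$\omega=df^{\circ}_{X}$, where $f^{\circ}_{X}$ is now the full series without
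its constant term. By (\ref{decay}),
$|f^{\circ}_{X}|\le C\|\omega\|_{X(2)}$ on $X$. With (b) and (\ref{chi}) we
obtain
\[
 2\pi|p_{j}|=\Bigl|\sum_{X}\int_{a_{j}}f^{\circ}_{X}\,d\chi_{X}\Bigr|
 \le C\sqrt{n_{j}}\Bigl(\sum_{X\cap a_{j}\ne\emptyset}
 \|\omega\|^{2}_{X(2)}\Bigr)^{1/2}.
\]
Summing the squares gives $|\p|^{2}\le Cn\|\omega\|^{2}$. By
(\ref{normomega}), all eigenvalues of $H$ are at least $1/(Cg)$.

Put $\mathbf{m}_{0}=H^{-1}\operatorname{Re}\mathbf{x}$. After removal of the
common factor $\exp\frac12\langle H\mathbf{m}_{0},\mathbf{m}_{0}\rangle$, the
terms of the series
\[
 \Theta(\mathbf{x}|\B)=\sum_{\mathbf{m}\in\mathbb{Z}^{g}}
 \exp\bigl(\tfrac12\langle\B\mathbf{m},\mathbf{m}\rangle
 +\langle\mathbf{m},\mathbf{x}\rangle\bigr)
\]
are therefore bounded by $\exp(-|\mathbf{m}-\mathbf{m}_{0}|^{2}/(Cg))$. Thus
the number of terms needed for a given accuracy relative to this factor is
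also bounded independently of the branch points.

\section{Conclusion}
\label{sec:concl}

We have shown that neither collisions of branch points nor a large genus
prevent the accurate computation of periods. For hyperelliptic surfaces the
cost is nearly proportional to the size of the Riemann matrix and the
condition number is nearly linear in the genus, uniformly for all complex
branch points. This covers the solitonic limit as well as multiple and nested
collisions. The uniform convergence holds for all coverings with a given
number of sheets, among them the $Z_{N}$-curves proposed as an extension in
\cite{FK}, and no explicit differentials are needed.

The bound on the condition number and the absolute error bound refer to the
cut-system constructed by the method. For a prescribed cut-system, such as
the real one in \cite{FK}, Theorem~\ref{thm:general} applies. The constants
in the construction of the domains were chosen for simple proofs and are
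large. They would have to be tuned in a code, and we have not analysed
rounding errors in this geometric step. For a fixed surface and a very large
number of digits, quadrature as in \cite{MN} remains cheaper. Finally, the
summation of the theta-series is a separate problem, for which we refer to
\cite{EK}. Its exponential growth with the genus is not changed by our
results.

\begin{thebibliography}{99}

\bibitem{BM} I.~Babu\v{s}ka and J.~M.~Melenk, \emph{The partition of unity
method}, Int. J. Numer. Meth. Eng. \textbf{40} (1997), 727--758.

\bibitem{Beck} B.~Beckermann, \emph{The condition number of real Vandermonde,
Krylov and positive definite Hankel matrices}, Numer. Math. \textbf{85}
(2000), 553--577.

\bibitem{algebro} E.~D.~Belokolos, A.~I.~Bobenko, V.~Z.~Enol'skii, A.~R.~Its
and V.~B.~Matveev, \emph{Algebro-geometric approach to nonlinear integrable
equations}, Springer, 1994.

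\bibitem{BNT} D.~Bilman, P.~Nabelek and T.~Trogdon, \emph{Computation of
large-genus solutions of the Korteweg-de Vries equation}, arXiv:2205.00153.

\bibitem{BB} A.~I.~Bobenko and U.~B\"ucking, \emph{Convergence of discrete
period matrices and discrete holomorphic integrals for ramified coverings of
the Riemann sphere}, arXiv:1809.04847.

\bibitem{BS} A.~I.~Bobenko and M.~Skopenkov, \emph{Discrete Riemann surfaces:
linear discretization and its convergence}, arXiv:1210.0561.

\bibitem{DvH} B.~Deconinck and M.~van Hoeij, \emph{Computing Riemann matrices
of algebraic curves}, Physica D \textbf{152--153} (2001), 28--46.

\bibitem{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and A.~Morgan,
\emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann.
\textbf{385} (2023).

\bibitem{EK} N.~D.~Elkies and J.~Kieffer, \emph{Fast evaluation of Riemann
theta functions in any dimension}, arXiv:2505.22382.

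\bibitem{Fay} J.~D.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture
Notes in Math. 352, Springer, 1973.

\bibitem{FK} J.~Frauendiener and C.~Klein, \emph{Hyperelliptic
theta-functions and spectral methods: KdV and KP solutions}, Lett. Math.
Phys. \textbf{76} (2006), 249--267, arXiv:nlin/0512066.

\bibitem{FK2} J.~Frauendiener and C.~Klein, \emph{Computational approach to
hyperelliptic Riemann surfaces}, arXiv:1408.2201.

\bibitem{GT} J.~R.~Gilbert and R.~E.~Tarjan, \emph{The analysis of a nested
dissection algorithm}, Numer. Math. \textbf{50} (1987), 377--404.

\bibitem{Gon} T.~F.~Gonzalez, \emph{Clustering to minimize the maximum
intercluster distance}, Theoret. Comput. Sci. \textbf{38} (1985), 293--306.

\bibitem{Hig} N.~J.~Higham, \emph{Accuracy and stability of numerical
algorithms}, 2nd ed., SIAM, 2002.

\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose and R.~E.~Tarjan, \emph{Generalized
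nested dissection}, SIAM J. Numer. Anal. \textbf{16} (1979), 346--358.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan, \emph{A separator theorem for
planar graphs}, SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

\bibitem{MN} P.~Molin and C.~Neurohr, \emph{Computing period matrices and the
Abel-Jacobi map of superelliptic curves}, arXiv:1707.07249.

\bibitem{NO} M.~Nahon and \'E.~Oudet, \emph{Computation of harmonic functions
on higher genus surfaces}, arXiv:2410.06763.

\bibitem{SU} A.~Strohmaier and V.~Uski, \emph{An algorithm for the
computation of eigenvalues, spectral zeta functions and zeta-determinants on
hyperbolic surfaces}, Commun. Math. Phys. \textbf{317} (2013), 827--869.

\bibitem{Tre} L.~N.~Trefethen, \emph{Approximation theory and approximation
practice}, SIAM, 2013.

\end{thebibliography}

\end{document}
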